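\documentclass[aps,pra,twocolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Characteristic functions and the ultimate sensitivity of decoherence measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The highest sensitivity with which a parameter of an arbitrary multimode Gaussian channel can be measured is derived from a positivity property of characteristic functions. At a given mean excitation, the optimal Fisher information per use is the value of a small convex program. No adaptive strategy exceeds it, and an explicit strategy attains it in the limit of many uses. Reading out one point of the characteristic function gives at most the fraction $1/e$ of this limit. For weak damping of a trapped ion we find an optimal probe for that readout, which outperforms number states and squeezed vacuum by a diverging factor. For phase-sensitive noise, correlated probes can beat all independent ones by an arbitrarily large factor.
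\end{abstract}

\maketitle

\section{Introduction}

Characteristic functions of quantum states have been sampled for radiation fields~\cite{lvovsky} and measured directly for the motion of a trapped ion~\cite{wavo,fluehmann}. They provide a complete test of nonclassicality, based on Bochner's positivity conditions~\cite{bochner}. Nonclassical motional states have also become working sensors~\cite{wolf}.

Richter and Vogel proposed to detect decoherence through a single value of the characteristic function, chosen in its nonclassical part~\cite{rv}. For the number state $|10\rangle$ in a thermal reservoir they found that this value decays about twice as fast as the occupation of the state, and they located the most sensitive point for a squeezed vacuum. A decay rate does not account for statistical errors, however. Nor does it show how much better another probe or another measurement could be.

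Such questions are decided by the quantum Fisher information~\cite{bc}. Optimal probes are known for pure loss~\cite{adesso,nair}. At finite temperature, Gaussian probes have been optimized~\cite{monras,jonsson} and upper bounds have been derived~\cite{pirandola,gagatsos,shi}, including bounds for a thermally damped mode under continuous control~\cite{gorecki}. The strongest result known to us at finite energy and finite interaction time is due to Gardner, Gefen, and Fadel~\cite{ggf}. They proved that a two-mode squeezed vacuum is optimal for one use of the thermal-loss channel, for any parameter of its transmissivity and temperature. They left open the case of noise that differs between the quadratures, as well as protocols with control. For channels on a finite-dimensional space, without an energy constraint, the limit of many uses is known as an optimization over Kraus representations~\cite{zhou,kurdzialek}. To our knowledge, no exact counterpart has been available for a general linear reservoir at finite energy.

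In this paper we derive that counterpart. It holds for any number of modes, any Gaussian channel, any parameter, and any mean excitation, and it covers non-Gaussian probes, quantum memories, and feedback. The derivation shows that only the first two orders of a Bochner-type expansion matter, so that an optimization over all strategies reduces to one over a finite matrix of moments. We then determine how close the readout of Ref.~\cite{rv} comes to the limit, and which probe is best for it when the damping is weak.

The general limit, Eq.~(\ref{main}), is proved in Sec.~II. In Sec.~III it is evaluated for a trapped ion in a thermal reservoir and for light exposed to phase-sensitive noise. Section~IV contains a summary, and an Appendix deals with regularity.

\section{Sensitivity in Terms of Characteristic Functions}

\subsection{Reservoirs and Strategies}

We consider $m$ modes with quadratures $\hat x=\hat a+\hat a^\dagger$ and $\hat p=i(\hat a^\dagger-\hat a)$, collected in a vector $\hat R$ with $[\hat R_j,\hat R_l]=2i\Omega_{jl}$. The total excitation number is $\hat n=(\hat R\cdot\hat R-2m)/4$. The characteristic function is $G(k)=\av{\hat D(k)}$, where $\hat D(k)=e^{ik\cdot\hat R}$.

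A linear reservoir acts as a Gaussian channel $\Phi$. In the Heisenberg picture,
\begin{equation}\label{channel}
\hat T(k)\equiv\Phi^*[\hat D(k)]=\hat D(X^Tk)\,e^{-k^TYk/2+ik\cdot d}.
\end{equation}
Here $X$, $Y=Y^T$, and $d$ are real, and complete positivity is equivalent to~\cite{demoen}
\begin{equation}\label{M}
M\equiv Y+i(\Omega-X\Omega X^T)\ge0 .
\end{equation}
We let $X$, $Y$, and $d$ be continuously differentiable functions of an unknown parameter $\theta$. A dot denotes $\partial_\theta$.

The quantum Fisher information of a state can be written as~\cite{bc,macieszczak}
\begin{equation}\label{qfi}
I(\hat\rho)=\sup_{\hat O}\big[2\Tr(\dot{\hat\rho}\,\hat O)-\Tr(\hat\rho\,\hat O^2)\big],
\end{equation}
where $\hat O$ runs over bounded Hermitian operators. It is the largest ratio of squared slope to variance of any observable, and $1/I$ bounds the variance of unbiased estimators.

A strategy uses the reservoir $K$ times. Before, between, and after these uses, arbitrary $\theta$-independent operations may act on the modes and on a noiseless memory. The only restriction is that the mean excitations $n_1,\dots,n_K$ entering the reservoir obey $\sum_jn_j\le KN$. The supremum of the final Fisher information is denoted by $I_K(N)$. As usual in local estimation, a strategy may be tuned to the working point, and its states are taken to be differentiable in trace norm. The latter property is automatic for $M>0$, and it holds for the strategy constructed below for every $M\ge0$ (see the Appendix).

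\subsection{Upper Bound}

Let the modes and the memory be in a state $\hat\rho$ with $\av{\hat n}=n<\infty$. This state may already depend on $\theta$. After the next use of the reservoir, consider a Hermitian observable built from finitely many points of the characteristic function,
\begin{equation}\label{O}
\hat O=\sum_a\hat C_a\otimes\hat D(k_a),
\end{equation}
with bounded memory operators $\hat C_a$. These observables suffice in Eq.~(\ref{qfi}). Indeed, the $\hat D(k)$ act irreducibly, so by Kaplansky's density theorem~\cite{kaplansky} every bounded Hermitian operator is a strong limit of uniformly bounded operators of this form. Both traces converge in such a limit.

With $\hat B_a=\hat C_a\otimes\hat T(k_a)$ we define
\begin{gather}
\hat O_0=\Phi^*(\hat O)=\sum_a\hat B_a,\qquad
\hat P_j=i\sum_ak_{aj}\hat B_a,\nonumber\\
\hat Q_{jl}=-\sum_ak_{aj}k_{al}\hat B_a,\qquad L=\av{\hat Q}.
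\end{gather}
The operators $\hat P_j$ and $\hat Q_{jl}$ are the first and second derivatives of $\hat O_0$ with respect to $d$. Hence they are Hermitian, and $L$ is real and symmetric. Averages refer to $\hat\rho$.

We first calculate the signal. The relation $\partial_\theta\hat D(w)=\frac i2\{\dot w\cdot\hat R,\hat D(w)\}$ and Eq.~(\ref{channel}) give
\begin{equation}\label{signal}
2\av{\dot\Phi^*(\hat O)}=\sum_j\av{\{(\dot X\hat R+\dot d)_j,\hat P_j\}}+\tr(\dot YL).
\end{equation}

Next we bound the noise. From $\hat D(k)^\dagger\hat D(k')=e^{ik^T\Omega k'}\hat D(k'-k)$ and Eq.~(\ref{channel}) one finds
\begin{equation}\label{kernel}
\Phi^*(\hat O^2)=\sum_{a,b}\hat B_a^\dagger\hat B_b\,\exp(k_a^TMk_b).
\end{equation}
This kernel is familiar from the proof of complete positivity~\cite{demoen}. The matrix with entries $k_a^TMk_b$ is positive semidefinite. By Schur's product theorem so are its entrywise powers, and therefore every order of the exponential contributes a positive operator. Dropping the orders above the second yields
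\begin{align}
\Phi^*(\hat O^2)-\hat O_0^2\ge{}&\sum_{jl}M_{jl}\hat P_j\hat P_l\nonumber\\
&+\tfrac12\sum_{jj'll'}M_{jl}M_{j'l'}\hat Q_{jj'}\hat Q_{ll'}.
\end{align}
The average of the last sum equals its value at $\hat Q=L$ plus the average of the same positive form in $\hat Q-L$. Thus
\begin{equation}\label{noise}
\av{\Phi^*(\hat O^2)-\hat O_0^2}\ge\sum_{jl}M_{jl}\av{\hat P_j\hat P_l}+\tfrac12\tr(LMLM^T).
\end{equation}

Finally, $\hat P$ and $L$ are not independent. Since $[\hat R,\hat T(k)]=-2\Omega X^Tk\,\hat T(k)$, we have
\begin{equation}\label{comm}
\av{[\hat R_j,\hat P_l]}=2i\,(\Omega X^TL)_{jl}.
\end{equation}

Equations (\ref{signal}), (\ref{noise}), and (\ref{comm}) involve only $L$ and the second moments of the list $(1,\hat R,\hat P)$. These moments form a Hermitian matrix $\Gamma$ of size $4m+1$, with blocks such as $(\Gamma_{RP})_{jl}=\av{\hat R_j\hat P_l}$. If $n\le N$, it obeys
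\begin{gather}
\Gamma\ge0,\quad\Gamma_{00}=1,\quad\im\Gamma_{0R}=\im\Gamma_{0P}=0,\nonumber\\
\im\Gamma_{RR}=\Omega,\quad\im\Gamma_{RP}=\Omega X^TL,\label{constraints}\\
\tr\Gamma_{RR}\le4N+2m.\nonumber
\end{gather}
The signal (\ref{signal}) minus the noise bound (\ref{noise}) is
\begin{align}
f(\Gamma,L)={}&2\re\tr(\dot X\Gamma_{RP})+2\,\dot d\cdot\Gamma_{0P}+\tr(\dot YL)\nonumber\\
&-\tr(M^T\Gamma_{PP})-\tfrac12\tr(LMLM^T).\label{f}
\end{align}
We define
\begin{equation}\label{F}
F(N)=\sup f(\Gamma,L),
\end{equation}
where the supremum is over all real symmetric $L$ and all matrices $\Gamma$ that satisfy (\ref{constraints}). The constraints are convex and $f$ is concave. Hence this is a convex program whose size does not depend on $N$, and $F$ is concave and nondecreasing. For $M>0$ it is finite, because the last two terms of $f$ then dominate the others. Otherwise we allow the value $+\infty$.

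For the output state, the bracket in Eq.~(\ref{qfi}) is the sum of
\[
2\Tr(\dot{\hat\rho}\,\hat O_0)-\av{\hat O_0^2}\le I(\hat\rho)
\]
and
\begin{equation}\label{gain}
2\av{\dot\Phi^*(\hat O)}-\av{\Phi^*(\hat O^2)-\hat O_0^2}\le F(n).
\end{equation}
It follows that
\begin{equation}\label{chain}
I(\Phi(\hat\rho))\le I(\hat\rho)+F(n).
\end{equation}
We iterate this inequality, as in the amortization arguments for finite-dimensional channels~\cite{katariya,kurdzialek}. The initial state has $I=0$, and the intermediate operations cannot increase $I$. Together with concavity this gives
\begin{equation}\label{upper}
I_K(N)\le\sum_jF(n_j)\le KF(N),
\end{equation}
where the middle expression is understood as a supremum over the allowed $n_j$.

\subsection{Attaining the Bound}

Let $N>0$, and let $(\Gamma,L)$ satisfy (\ref{constraints}). We may assume that the last inequality is strict. Otherwise we admix, with a small weight $\delta$, the point given by the vacuum with $\hat P=0$ and $L=0$. By concavity the value of the mixture is at least $(1-\delta)f$.

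The matrix $\Gamma$ can be realized with a Gaussian state. Subtract the means from the $(R,P)$ block and factorize the positive remainder as $UU^\dagger$. On $4m$ modes $\hat b$ in the vacuum state $|\psi\rangle$, define $(\hat R,\hat P)$ as the means plus $U\hat b+\bar U\hat b^\dagger$. These operators have the moments $\Gamma$, and their commutators are numbers fixed by $\im\Gamma$. In particular the $\hat R_j$ are canonical. We take them as the probe and complete them to a canonical set by idler modes. By (\ref{constraints}),
\begin{equation}
\hat S=\hat P-L(X\hat R+d)
\end{equation}
commutes with $\hat R$. It is therefore an affine function of the idler quadratures alone.

At the output we consider the quadratic observable
\begin{equation}\label{Oquad}
\hat O=\tfrac12\hat R^TL\hat R+\hat R\cdot\hat S .
\end{equation}
The channel replaces $\hat R$ with $X\hat R+d+\hat\xi$, where $\hat\xi$ is an independent, centered Gaussian noise with $\av{\hat\xi_j\hat\xi_l}=M_{jl}$. It thus turns $\hat O$ into
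\[
\hat O_0+\hat\xi\cdot\hat P+\tfrac12\big[\hat\xi^TL\hat\xi-\tr(LY)\big],
\]
where $\hat O_0=\Phi^*(\hat O)$ is again quadratic. Differentiation of $\hat O_0$ at fixed $\hat O$ reproduces Eq.~(\ref{signal}), and Wick's theorem gives (\ref{noise}) with equality. Consequently
\begin{equation}\label{single}
2\av{\dot\Phi^*(\hat O)}-\av{\Phi^*(\hat O^2)}=f(\Gamma,L)-\av{\hat O_0^2}.
\end{equation}

Only the input fluctuations $\av{\hat O_0^2}$ keep the Gaussian probe from the bound. They can be removed collectively, by the nondemolition measurement used for spin squeezing~\cite{kuzmich}. Spin squeezing plays a related role in Ref.~\cite{zhou}. We add a pointer with coordinate $z$ and conjugate variable $\hat y=i\partial_z$, and prepare
\begin{equation}\label{Psi}
|\Psi\rangle=\int dz\,\chi(z)\,|z\rangle\otimes\big(e^{-iz\hat O_0}|\psi\rangle\big)^{\otimes K}.
\end{equation}
Each of the $K$ probes passes the reservoir once, and then $\hat O_{\rm tot}=\sum_j\hat O^{(j)}-\hat y$ is measured. Differentiating under the integral shows that
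\[
\Big\|\Big(\sum_j\hat O_0^{(j)}-\hat y\Big)|\Psi\rangle\Big\|^2=\int dz\,|\chi'(z)|^2 .
\]
For $j\ne l$ the channels map $\hat O^{(j)}\hat O^{(l)}$ to $\hat O_0^{(j)}\hat O_0^{(l)}$, so the added noise is a sum of single-probe terms. Inserting $\hat O_{\rm tot}$ in Eq.~(\ref{qfi}) therefore gives
\begin{equation}\label{lower}
I\ge K\int dz\,|\chi(z)|^2f(\Gamma_z,L)-\int dz\,|\chi'(z)|^2,
\end{equation}
where $\Gamma_z$ is the moment matrix of $e^{-iz\hat O_0}|\psi\rangle$. It is a smooth function of $z$, because $\hat O_0$ generates affine transformations of the quadratures.

We choose $\chi(z)=K^{1/8}\chi_1(K^{1/4}z)$, with $\chi_1$ smooth, even, normalized, and of compact support. The right-hand side of (\ref{lower}) is then $Kf(\Gamma,L)-O(K^{1/2})$. The mean excitation per probe changes by $O(K^{-1/2})$, so it stays below $N$ for large $K$. Taking the supremum over $(\Gamma,L)$ and recalling (\ref{upper}), we arrive at our main result. \emph{For every family of Gaussian channels and every $N>0$,}
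\begin{equation}\label{main}
\sup_K\frac{I_K(N)}{K}=\lim_{K\to\infty}\frac{I_K(N)}{K}=F(N).
\end{equation}

Feedback between the uses is thus asymptotically unnecessary. The pointer can be read before the probes are sent, and each probe is then measured separately with its idlers. If $\hat O_0|\psi\rangle=0$ can be arranged at an optimum, the pointer is not needed and $I_K=KF$ for every $K$.

\section{Optimal Detection}

\subsection{Decoherence of a Trapped Ion}

The reservoir of Ref.~\cite{rv} has a damping rate $\gamma$ and an occupation $\bar n$, which we take to be positive. We write
\begin{gather*}
\eta=e^{-2\gamma t},\quad\kappa=1-\eta,\quad\nu=2\bar n+1,\\
\alpha=\kappa(\bar n+1),\quad\beta=\kappa\bar n .
\end{gather*}
Then $X=\sqrt\eta$, $Y=\alpha+\beta=\kappa\nu$, and $d=0$. We also allow a phase shift $\hat a\to e^{i\phi}\hat a$, with $\phi=0$ at the working point.

To solve the program, set $\hat\Pi=(\hat P_x+i\hat P_p)/2$ and
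\[
v=\av{\hat a^\dagger\hat\Pi}/\sqrt\eta,\qquad w=\av{\hat\Pi\hat a^\dagger}/\sqrt\eta .
\]
Equation (\ref{comm}) gives $w-v=\ell\equiv\frac12\tr L$. The Cauchy--Schwarz inequality yields
\begin{align*}
\tr(M^T\Gamma_{PP})&=4\alpha\av{\hat\Pi^\dagger\hat\Pi}+4\beta\av{\hat\Pi\hat\Pi^\dagger}\\
&\ge4\eta\Big(\frac{\alpha|v|^2}{N}+\frac{\beta|w|^2}{N+1}\Big).
\end{align*}
Moreover, $\tr(LMLM^T)=Y^2\tr L^2-2\kappa^2\det L\ge8\alpha\beta\ell^2$. With $\dot\eta=\dot\beta-\dot\alpha$ we obtain
\begin{align}
\tfrac14f\le{}&\dot\beta\re w-\dot\alpha\re v+2\eta\dot\phi\im v\nonumber\\
&-\frac{\eta\alpha|v|^2}{N}-\frac{\eta\beta|w|^2}{N+1}-\alpha\beta(w-v)^2.\label{fth}
\end{align}

Equality holds for the two-mode squeezed vacuum $|\psi\rangle\propto\sum_j\lambda^j|j,j\rangle$, with $\lambda^2=N/(N+1)$ and an idler $\hat c$, if $L$ is a multiple of the identity and $\hat\Pi=\sqrt\eta\,\ell\,\hat a+\mu\hat c^\dagger$. This follows from $\hat a|\psi\rangle=\lambda\hat c^\dagger|\psi\rangle$ and $\hat c|\psi\rangle=\lambda\hat a^\dagger|\psi\rangle$. The choice of $\ell$ and $\mu$ produces every pair $v,w$ with real difference. Maximizing the quadratic form (\ref{fth}) gives
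\begin{align}
F(N)={}&\frac1\Lambda\Big[\frac{N(N+1)\dot\eta^2}{\eta}+\frac{N\dot\alpha^2}{\alpha}+\frac{(N+1)\dot\beta^2}{\beta}\Big]\nonumber\\
&+\frac{4\eta N(N+1)\dot\phi^2}{\Lambda-\eta},\label{thermal}
\end{align}
where $\Lambda=1+\kappa(\nu N+\bar n)$.

For $\dot\phi=0$ the optimal $\mu$ is real. Then $\hat O_0$ is a real combination of $1$, $\hat a^\dagger\hat a$, and $\hat a\hat c+\hat a^\dagger\hat c^\dagger$, and it acts on $|\psi\rangle$ as an affine function of $\hat c^\dagger\hat c$. Subtracting this idler operator from $\hat O$ leaves the signal and the added noise unchanged and makes $\hat O_0|\psi\rangle=0$. Hence $I_K=KF$ for every $K$. For $K=1$ this is the theorem of Ref.~\cite{ggf}. Equation (\ref{main}) adds that no correlated or adaptive strategy does better. The phase term is also an exact rate, whereas Refs.~\cite{gagatsos,gorecki} gave upper bounds. For $t\to0$ it reduces to the frequency bound of Ref.~\cite{gorecki}.

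We now turn to the readout proposed in Ref.~\cite{rv}. A bichromatic drive maps one point of the characteristic function onto the electronic state~\cite{wavo}. The outcome is $\pm1$, with mean $g=\re[e^{i\varphi}G_{\rm out}(k)]$, and its Fisher information is
\begin{equation}
I_{\rm pt}=\frac{\dot g^2}{1-g^2}.
\end{equation}
This can be compared with $F$ for an arbitrary Gaussian channel. Put $u=k^TYk$ and $\hat\Theta=k\cdot(X\hat R+d)+\varphi$. For $\hat O=\cos(k\cdot\hat R+\varphi)$ we have $g=e^{-u/2}\av{\cos\hat\Theta}$, $\hat P=-ke^{-u/2}\sin\hat\Theta$, and $L=-gkk^T$. Applying $f\le F(N)$ to all real multiples of $\hat O$ gives
\[
\dot g^2\le F(N)\,e^{-u}\big[u\av{\sin^2\hat\Theta}+\tfrac12u^2\av{\cos\hat\Theta}^2\big].
\]
On the other hand,
\[
1-g^2\ge e^{-u}\big[e^u\av{\sin^2\hat\Theta}+(e^u-1)\av{\cos\hat\Theta}^2\big].
\]
Since $e^u\ge eu$ and, by integration, $e^u-1\ge eu^2/2$, we conclude that
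\begin{equation}\label{onee}
I_{\rm pt}\le F(N)/e
\end{equation}
for every channel, every probe, and every $k$.

The constant $1/e$ cannot be lowered. For the rest of this subsection let $\theta=\eta$ at fixed $\bar n$, which amounts to measuring $\gamma$. Take a displaced squeezed state with $\av{\hat x}^2/4N\to1$ and vanishing variance of $\hat x$ as $N\to\infty$. Choosing $k^2=1/Y$ along $x$, and $\varphi$ such that $g=0$, gives $I_{\rm pt}\simeq N/(e\eta Y)$. Equation (\ref{thermal}) gives $F\simeq N/(\eta Y)$.

The regime of interest in Ref.~\cite{rv} is weak damping, $\kappa\to0$ at fixed $N$. There
\begin{equation}\label{weakF}
F(N)\simeq(\nu N+\bar n)/\kappa .
\end{equation}
For a number state or a squeezed vacuum, however, $I_{\rm pt}$ remains bounded, uniformly in $k$. Their characteristic functions are real polynomials times Gaussians. For $k\le1$ one therefore has $\dot g=O(k^2)$, while $1-g^2$ is at least a constant times $k^2$. For $k\ge1$, $\dot g$ is bounded and $|g|$ stays away from one. These probes thus deliver a vanishing fraction of the available information.

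The same readout does far better with the probe
\begin{equation}\label{cat}
|\psi\rangle\propto|0\rangle+\epsilon\big(|iq\rangle+|{-iq}\rangle\big),\qquad\epsilon=\frac{\sqrt{N/2}}{q},
\end{equation}
where $|{\pm iq}\rangle$ are coherent states. Superpositions of the vacuum with a rare bright component have been considered for phase estimation~\cite{rivas}. The state (\ref{cat}) equals $(1+2\epsilon\cos q\hat x)|0\rangle$ up to normalization, and it has $\av{\hat n}\le N$. For large $q$ its characteristic function has a nonclassical peak of height $2\epsilon[1+o(1)]$ at $k=q$, with an exponentially small slope at that point. We choose $k^2=1/Y$, $q=\sqrt\eta\,k$, and $\varphi=0$. Then $g\simeq2\epsilon e^{-1/2}$ and $\dot g\simeq\nu k^2g/2$, so that
\begin{equation}\label{catI}
I_{\rm pt}\simeq\frac{\nu N}{2e\kappa}.
\end{equation}

No other probe does better in this limit. To see this, take the measured quadrature to be $\hat x$, and write $q=\sqrt\eta\,k$ and $\hat A=\hat x+i\nu\hat p$. The commutator $[\hat p,\sin\hat\Theta]=-2iq\cos\hat\Theta$ allows us to write $\dot g=-\frac{k}{2\sqrt\eta}e^{-u/2}\re\av{\sin\hat\Theta\,\hat A}$. Hence
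\begin{equation}\label{kI}
\kappa I_{\rm pt}=\frac{ue^{-u}}{4\eta\nu}\,\frac{\big(\re\av{\sin\hat\Theta\,\hat A}\big)^2}{1-g^2}.
\end{equation}
The last factor is at most $\av{\hat A^\dagger\hat A}$, which is bounded at fixed $N$. Along a sequence $\kappa\to0$ with bounded $q$, we have $u\to0$ and thus $\kappa I_{\rm pt}\to0$. It remains to consider $q\to\infty$.

The states with $\av{\hat n}\le N$ form a compact set. Along a subsequence, the purifications $\psi=\hat\rho^{1/2}$ therefore converge in norm to some $\psi_0$, and $\hat a\psi$ converges weakly to $\hat a\psi_0$. This implies $\|\hat a(\psi-\psi_0)\|^2\le N+o(1)$, and the same bound holds with $\hat a^\dagger$. Since $\hat A=(1+\nu)\hat a+(1-\nu)\hat a^\dagger$, we find
\[
\|\hat A(\psi-\psi_0)\|^2\le4\nu^2N+o(1).
\]
By the Riemann--Lebesgue lemma, $g\to0$, $\av{\sin^2\hat\Theta}\to\frac12$, and $\langle\psi|\sin\hat\Theta\,\hat A|\psi_0\rangle\to0$. The last factor in (\ref{kI}) is then at most $2\nu^2N+o(1)$. With $ue^{-u}\le1/e$ and Eq.~(\ref{catI}) we obtain
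\begin{equation}\label{best}
\lim_{\kappa\to0}\ \kappa\sup I_{\rm pt}=\frac{(2\bar n+1)N}{2e},
\end{equation}
where the supremum is over $k$, $\varphi$, and all probes with $\av{\hat n}\le N$.

At equal mean excitation and with the same readout, the probe (\ref{cat}) thus improves on those of Ref.~\cite{rv} by a factor of order at least $1/(\gamma t)$. It reaches the fixed fraction $\nu N/[2e(\nu N+\bar n)]$ of the limit (\ref{weakF}) without entanglement. The price is a component of amplitude $q\simeq(\nu\kappa)^{-1/2}$.

\subsection{Decoherence of Radiation Fields}

Light may be exposed to noise that differs between the quadratures. We consider
\[
X=\sqrt\eta,\quad Y=\diag(Y_x,Y_p),\quad\Delta\equiv Y_xY_p-\kappa^2>0,
\]
where only $Y$ depends on $\theta$ and $d=0$.

The first moments do not enter $f$ and may be set to zero. The program is invariant under complex conjugation of $\Gamma$ combined with a sign change of all $p$ components. By concavity we may restrict it to invariant points. These have
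\begin{gather*}
L=\diag(l_x,l_p),\qquad\re\Gamma_{RR}=\diag(V_x,V_p),\\
\Gamma_{RS}=\diag(\sigma_x,\sigma_p),
\end{gather*}
where $\hat S=\hat P-\sqrt\eta L\hat R$ and $\sigma_x,\sigma_p$ are real. For $V_xV_p>1$, positivity of $\Gamma$ means $\Gamma_{SS}\ge\Gamma_{RS}\Gamma_{RR}^{-1}\Gamma_{RS}$. Equality is optimal because $M\ge0$. It gives
\begin{align*}
\tr(M^T\Gamma_{PP})={}&\eta\,(Y_xV_xl_x^2+Y_pV_pl_p^2-2\kappa l_xl_p)\\
&+2\sqrt\eta\,(Y_xl_x\sigma_x+Y_pl_p\sigma_p)\\
&+\frac{Y_xV_p\sigma_x^2+Y_pV_x\sigma_p^2+2\kappa\sigma_x\sigma_p}{V_xV_p-1}.
\end{align*}
The minimum over $\sigma_x,\sigma_p$ is $\eta\Delta\,l^TH^{-1}l$, where $l=(l_x,l_p)^T$. The same value results for $V_xV_p=1$, where positivity forces $\sigma_x=\sigma_p=0$. In addition $\tr(LMLM^T)=l^TWl$. The two matrices are
\begin{equation}
H=\begin{pmatrix}Y_pV_p&\kappa\\ \kappa&Y_xV_x\end{pmatrix},\quad
W=\begin{pmatrix}Y_x^2&-\kappa^2\\-\kappa^2&Y_p^2\end{pmatrix}.
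\end{equation}
Since $H$ grows with $V_x$ and $V_p$, it is best to use all the energy. Maximizing over $l$, with $r=(\dot Y_x,\dot Y_p)^T$, we obtain
\begin{equation}\label{asym}
F(N)=\max\ \tfrac12\,r^T\big(W+2\eta\Delta H^{-1}\big)^{-1}r .
\end{equation}
The remaining maximum is over the segment $V_x+V_p=4N+2$, $V_x,V_p>0$, $V_xV_p\ge1$.

The choice $r=(1,0)^T$ describes the sensing of noise in one quadrature in the presence of loss~\cite{gardner}, whose finite-energy optimum was left open in Ref.~\cite{ggf}. Equation (\ref{asym}) settles this problem in the limit of many uses. For a single use it provides an upper bound, which need not be attained.

In fact, the collective preparation (\ref{Psi}) can be indispensable. Suppose that we measure the anisotropy of a nearly thermal reservoir, $Y_{x,p}=Y\pm\theta$ at $\theta=0$, with $Y=\kappa\nu$ and $\bar n>0$. For $V_x=V_p=2N+1$, the vector $r=(1,-1)^T$ is an eigenvector of $W$ with eigenvalue $Y^2+\kappa^2$. It is also an eigenvector of $H$, with eigenvalue $(2N+1)Y-\kappa\ge Y-\kappa$. Hence
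\begin{equation}\label{coll}
F(N)\ge\frac{1}{Y^2+\kappa^2+2\eta(Y+\kappa)}
\end{equation}
for every $N>0$, however small. A vacuum probe gives a Gaussian output with variances $Y+\eta\pm\theta$, whose Fisher information is only~\cite{pinel}
\begin{equation}
I_{\rm vac}=\frac{1}{1+(Y+\eta)^2}.
\end{equation}

Weak independent probes, with or without idlers, can hardly improve on $I_{\rm vac}$. We show this by the purification method~\cite{fujiwara,escher}. As $\bar n>0$, the channel is a fixed channel followed by a random displacement with a nondegenerate Gaussian distribution. Storing the displacement in the environment gives an isometric dilation $\hat J$ whose derivative is bounded. For every bounded Hermitian operator $\hat h$ on the environment,
\begin{equation}\label{pur}
I\le\av{\hat E_h},\qquad\hat E_h=4(\dot{\hat J}-i\hat h\hat J)^\dagger(\dot{\hat J}-i\hat h\hat J),
\end{equation}
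and $\hat E_h$ is a bounded operator on the input mode.

For the vacuum, the infimum of (\ref{pur}) over $\hat h$ equals $I_{\rm vac}$. Indeed, the output has full rank. In the Schmidt basis of $\hat J|0\rangle$ one checks that the vectors $\hat O\hat J|0\rangle$ and $i\hat h\hat J|0\rangle$ span orthogonal real subspaces with dense sum. Both the infimum and Eq.~(\ref{qfi}) are then four times the squared norm of the projection of $\dot{\hat J}|0\rangle$ onto the closure of the first subspace.

Now fix $\delta>0$ and choose $\hat h$ with $\langle0|\hat E_h|0\rangle\le I_{\rm vac}+\delta$. A state with mean excitation $n$ differs from the vacuum by at most $2\sqrt n$ in trace norm. The Fisher information is additive for independent probes, and $\sqrt n$ is concave. Their best value per use therefore obeys
\[
I_{\rm ind}(N)\le I_{\rm vac}+\delta+2\|\hat E_h\|\sqrt N .
\]
Combining this with (\ref{coll}), we find
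\begin{equation}\label{gap}
\liminf_{N\to0}\frac{F(N)}{I_{\rm ind}(N)}\ge\frac{1+(Y+\eta)^2}{Y^2+\kappa^2+2\eta(Y+\kappa)} .
\end{equation}
For weak damping the right-hand side behaves as $1/[2\kappa(\bar n+1)]$ and diverges. Unlike for the thermal parameters, the optimum for a single use can thus fall short of the true limit by an arbitrarily large factor.

\section{Summary}

We have determined the optimal Fisher information per use for any parameter of any Gaussian channel at a given mean excitation. The upper bound follows from the first two orders of a positive expansion of characteristic functions and holds for all adaptive strategies. It is attained for many uses by Gaussian probes subjected to one collective nondemolition measurement. The readout of a single point of the characteristic function is limited to the fraction $1/e$ of the optimum. For weak thermal damping, its best performance is given by Eq.~(\ref{best}) and is reached by an unbalanced superposition of coherent states. For phase-sensitive noise the limit is given by Eq.~(\ref{asym}), and correlations between the uses can be essential. The optimum at a fixed finite number of uses is not determined here for general reservoirs.

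\appendix*
\section{Regularity}

First let $M>0$ and $\av{\hat n}<\infty$. Near the working point, $\Phi$ is a Gaussian channel $\Phi'$ followed by fixed classical noise, which multiplies the characteristic function by $e^{-\delta k^2/2}$. The operators $\{\hat R_j,\hat\rho\}$ are of trace class. By Eq.~(\ref{signal}), the derivative of the output characteristic function is a finite sum. Each term is the characteristic function of $\Phi'(\hat\rho)$ or $\Phi'(\{\hat R_j,\hat\rho\})$, multiplied by a polynomial times $e^{-\delta k^2/2}$. Such a multiplication is an average over displacements with an integrable weight, and so it is bounded in trace norm. Gaussian channels are strongly continuous in $X$, $Y$, and $d$. The derivative is therefore of trace class and continuous in $\theta$, and integration shows that $\Phi(\hat\rho)$ is differentiable in trace norm. Strong continuity extends this to inputs that depend differentiably on $\theta$, and induction covers the whole strategy.

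Now let $M\ge0$ be arbitrary. The state (\ref{Psi}) has a Schwartz wave function, and hence a Schwartz characteristic function. The form $|X^Tk|^2+k^TYk$ is positive definite, since its vanishing implies $Mk=0$ and then $\Omega k=0$. The characteristic function thus remains a Schwartz function after each use, and it is differentiable in $\theta$ in the Schwartz topology. This topology is equivalent to that of rapidly decreasing matrix elements in the number basis~\cite{keyl}, which is stronger than the trace norm. It also allows polynomial observables in Eq.~(\ref{qfi}): one truncates them in the number basis and removes the truncation.

\end{document}
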